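\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cb}{\mathcal B}
\newcommand{\cf}{\mathcal F}
\newcommand{\co}{\mathcal O}
\newcommand{\cp}{\mathcal P}
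\newcommand{\cq}{\mathcal Q}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Degenerations of Hessenberg varieties along sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sheet of a reductive Lie algebra is a maximal irreducible family of adjoint orbits of one dimension. Goldin and Precup conjectured that every type $A$ Hessenberg scheme degenerates flatly, within its sheet, to a nilpotent Hessenberg scheme. Harada, Precup, and Robichaux recently proved the resulting equality of dimensions.

We show that the conjecture is true for the underlying varieties and false for the schemes. In every Lie type, the reduced family of Hessenberg varieties over any curve in a sheet is flat, and the common dimension of its fibers can be computed in a Levi subgroup. On the other hand, we construct two semisimple Hessenberg schemes of type $A$, over the same sheet and with the same Hessenberg function, whose Hilbert polynomials differ.

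As an application of the local equations behind this construction, we find a nonreduced semisimple Hessenberg scheme for $GL_7$. This disproves a conjecture of Insko and Precup.
\end{abstract}

\maketitle

\section{Introduction: Background, notation, and the main results}

We ask what happens to a Hessenberg variety when its defining element degenerates while the dimension of its adjoint orbit stays fixed. For regular elements the resulting family is flat. Goldin and Precup conjectured in \cite{GP26} that flatness persists on every sheet of $\gl_n$. Here we settle their conjecture. Flatness holds in all Lie types once nilpotent functions are discarded, but it can fail in type $A$ if they are kept.

Our approach comes from the work of Liao, Precup, and Shareshian \cite{LPS26} on the dot action. They express the Betti numbers of a regular Hessenberg variety as a sum over minimal coset representatives, each of which contributes a Hessenberg variety of a Levi subgroup with a shift in degree. We apply the same decomposition to the whole family over a sheet, and find that each piece is constant along the center of the Levi subalgebra. This gives the positive results. The counterexamples come from the equations in the directions transverse to the Levi flag varieties.

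\subsection{A result in type $A$}\label{sec.typeA}
We begin with $\gl_n=\gl_n(\C)$, where the statement needs the least preparation. General definitions appear in Section~\ref{sec.history}. A \emph{Hessenberg function} is a weakly increasing map $h:[n]\to[n]$ with $h(i)\ge i$ for all $i$. For $x\in\gl_n$, the \emph{Hessenberg scheme} $\cb(x,h)$ is the subscheme of the flag variety cut out by the conditions $xF_i\subseteq F_{h(i)}$. A morphism $C\to\gl_n$ gives a family $\cb_C(h)\to C$ of such schemes. Hilbert polynomials are taken in a fixed projective embedding of the flag variety.

The sheets $S_\lambda$ of $\gl_n$ are indexed by the partitions $\lambda$ of $n$. The nilpotent matrices in $S_\lambda$ are those of Jordan type $\lambda$. The diagonalizable ones are those whose eigenvalue multiplicities are the parts of the transpose of $\lambda$. For each $x\in S_\lambda$, Goldin and Precup define a one-parameter family over $S_\lambda$ that degenerates $\cb(x,h)$ to a nilpotent Hessenberg scheme, and they conjecture that it is flat \cite[Conjecture 3.15]{GP26}. (They work with matrix Hessenberg schemes; see Remark~\ref{rem.matrix}.)

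\begin{thm}\label{thm.typeA}
The following hold.
\begin{enumerate}
\item For all $\lambda$ and $h$, and every morphism from a smooth connected curve $C$ to $S_\lambda$, the reduced scheme $\cb_C(h)_{\red}$ is flat over $C$.
\item For every $n\ge 5642$, there are a Hessenberg function $h$ and diagonal matrices $s,s'\in\gl_n$ with the same centralizer such that $\cb(s,h)$ and $\cb(s',h)$ have different Hilbert polynomials.
\end{enumerate}
In particular, the conjecture of Goldin and Precup is false.
\end{thm}

The last assertion follows from (2). The matrices $s$ and $s'$ lie in one sheet, and all nilpotent Hessenberg schemes for $h$ over that sheet are translates of each other. Since the Hilbert polynomial is constant in a flat projective family, $\cb(s,h)$ and $\cb(s',h)$ cannot both degenerate flatly to them.

Insko and Precup conjectured in \cite[\S5]{IP19} that $\cb(s,h)$ is reduced whenever $s$ is semisimple. The local equations used for Theorem~\ref{thm.typeA}(2) show that this fails for every $n\ge7$ (see Theorem~\ref{thm.nonreduced} below). We do not claim that either $5642$ or $7$ is optimal.

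\subsection{Earlier work, definitions and notation}\label{sec.history}
Let $G$ be a connected reductive complex group, $B$ a Borel subgroup, and $T\subseteq B$ a maximal torus, with Lie algebras $\fg\supseteq\fb\supseteq\ft$. Write $\Phi$, $\Phi^\pm$, and $\Delta$ for the sets of roots, positive or negative roots, and simple roots. The Weyl group is $W$, its length function is $\ell$, and $\dot v\in G$ represents $v\in W$. Put $\cb=G/B$.

A \emph{Hessenberg space} is a $B$-stable subspace $H\subseteq\fg$ containing $\fb$. It is the sum of $\ft$ and the root spaces indexed by a set $\Phi_H\supseteq\Phi^+$. We put $\Phi_H^-=\Phi_H\cap\Phi^-$. The \emph{Hessenberg scheme} $\cb(x,H)$ is the fiber over $x$ of the proper map
\[
G\times_BH\longrightarrow\fg,\qquad [g,y]\longmapsto\Ad(g)y.
\]
Thus it is the closed subscheme of $\cb$ on which the image of $\Ad(g^{-1})x$ in $\fg/H$ vanishes. Its reduced subscheme is the \emph{Hessenberg variety}, introduced by De~Mari, Procesi, and Shayman \cite{DPS92}. For a morphism $C\to\fg$, we write $\cb_C(H)\subseteq C\times\cb$ for the pulled back family. In $\gl_n$, the function $h$ corresponds to the space of matrices whose $(j,i)$ entry vanishes for $j>h(i)$.

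A \emph{sheet} of $\fg$ is an irreducible component of the set of elements whose orbits have some fixed dimension. The regular elements form one sheet. The family of Hessenberg schemes over it is flat \cite{BC18,ADGH18,AFZ20}. Goldin and Precup \cite{GP26} proved their conjecture for the minimal sheet $S_{(2,1,\dots,1)}$ of $\gl_n$.

For the other sheets, the known results concern dimensions. When $H=\fb$, the dimension is constant on sheets by the theory of induced orbits of Lusztig and Spaltenstein \cite{LS79} and Borho \cite{Bo81}. Harada, Precup, and Robichaux \cite{HPR26} proved that $\dim\cb(x,h)$ is constant on each sheet of $\gl_n$, for every $h$. Their proof is a combinatorial comparison of the affine pavings of \cite{Ty06,Pr13}, and they ask for a geometric explanation. Theorem~\ref{thm.main} supplies one, and it applies in every type.

\subsection{Further definitions and the result in all types}
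Let $J\subseteq\Delta$. We use the following notation.
\begin{itemize}
\item $P=LU$ is the standard parabolic subgroup attached to $J$, with $T\subseteq L$. The Lie algebras of $L$ and $U$ are $\fl$ and $\fu$.
\item $\Phi_J$ is the root system of $L$, and $\cb_J=L/(B\cap L)$. Hessenberg schemes in $\cb_J$ are denoted $\cb_J(\,\cdot\,,\cdot\,)$.
\item $\fz$ is the center of $\fl$, and $\fz^\circ$ is the open set of elements of $\fz$ whose centralizer in $\fg$ is $\fl$.
\item ${}^JW=\{v\in W: v^{-1}(\Phi_J^+)\subseteq\Phi^+\}$ is the set of minimal right coset representatives for the Weyl group of $L$.
\end{itemize}
We need two standard facts about a sheet $S$, due to Borho and Kraft \cite{BK79} and Borho \cite{Bo81}.
\begin{itemize}
\item[(S1)] There are $J\subseteq\Delta$ and a nilpotent $e_0\in\fl$ such that $\Ad(G)(\fz^\circ+e_0)$ is a dense subset of $S$. We call $(J,e_0)$ a \emph{datum} for $S$.
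\item[(S2)] The sheet $S$ contains exactly one nilpotent orbit. For every $x\in S$, this orbit lies in the closure of $\Ad(G)(\C^*x)$.
\end{itemize}
The next lemma is \cite[Proposition 5.2]{Pr13}.

\begin{lemma}\label{lem.Hv}
For $v\in{}^JW$, the space $H_v=\Ad(\dot v)H\cap\fl$ is a Hessenberg space of $\fl$ relative to $\fb\cap\fl$.
\end{lemma}

As in \cite{LPS26}, put $\ell_H(v)=|\{\alpha\in\Phi_H^-:v(\alpha)\in\Phi^+\}|$.

\begin{thm}\label{thm.main}
Let $S$ be a sheet of $\fg$ with datum $(J,e_0)$, and let $H$ be a Hessenberg space.
\begin{enumerate}
\item For every $x\in S$,
\begin{equation}\label{eq.dim}
\dim\cb(x,H)=\max_{v\in{}^JW}\bigl(\ell_H(v)+\dim\cb_J(e_0,H_v)\bigr).
\end{equation}
\item For every morphism from a smooth connected curve $C$ to $S$, each irreducible component of $\cb_C(H)$ dominates $C$. Equivalently, $\cb_C(H)_{\red}$ is flat over $C$.
\end{enumerate}
\end{thm}

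The equivalence in (2) is \cite[Proposition III.9.7]{Ha77}. If $S$ contains semisimple elements, then $e_0=0$, and the right side of \eqref{eq.dim} is $|\Phi_J^+|+\max_v\ell_H(v)$. So we obtain the dimension of every Hessenberg variety of a Richardson nilpotent element. We also obtain the degenerations predicted in \cite{GP26}, up to the scheme structure of the limit.

\begin{cor}\label{cor.degen}
Let $x$ and $e$ lie in the same sheet of $\fg$, with $e$ nilpotent. There is a flat family of closed subschemes of $\cb$ over a smooth connected curve whose general fiber is a translate of $\cb(x,H)_{\red}$, and one of whose fibers has support $\cb(e,H)_{\red}$. Moreover, every irreducible component of $\cb(e,H)$ has the same dimension as some irreducible component of $\cb(x,H)$.
\end{cor}

\subsection{Plan of the paper}
Section~\ref{sec.main} contains the proofs of Theorem~\ref{thm.main} and Corollary~\ref{cor.degen}. In Section~\ref{sec.flat} we find local equations for a class of semisimple Hessenberg schemes of type $A$, relate them to an interpolation problem, and prove Theorem~\ref{thm.typeA}. Section~\ref{sec.IP} treats the conjecture of Insko and Precup.

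\section{The proof of Theorem~\ref{thm.main}}\label{sec.main}

We move the sheet into the Lie algebra of $P$, and then cut the family along the $P$-orbits of $\cb$. Fix $S$, its datum $(J,e_0)$, and $H$. Let $\co=\Ad(L)e_0\subseteq[\fl,\fl]$. Put
\[
Y=\fz+\co+\fu,\qquad \overline Y=\fz+\overline{\co}+\fu,\qquad Y_z=z+\co+\fu\quad(z\in\fz).
\]
Each $Y_z$ is a smooth irreducible $P$-stable variety, and $Y\cong\fz\times\co\times\fu$. Our first lemma is part of the theory in \cite{LS79,Bo81}. We include its short proof.

\begin{lemma}\label{lem.Y}
The following hold.
\begin{enumerate}
\item If $z\in\fz^\circ$, then $Y_z$ is a single $P$-orbit.
\item The map $G\times_P\overline Y\to\fg$ is proper, and its image contains $S$.
\item Every $y\in S\cap\overline Y$ lies in some $Y_z$, and its $P$-orbit is open in $Y_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\fz^\circ$ and $e'\in\co$, the operator $\operatorname{ad}(z+e')$ is invertible on $\fu$. Hence the $U$-orbit of $z+e'$ is open in $z+e'+\fu$. It is also closed, because $U$ is unipotent. This gives (1).

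The map in (2) is proper because $G/P$ is projective. Its image is therefore closed, and it contains the dense subset of $S$ given by (S1).

For $z\in\fz^\circ$, the centralizer of $z+e_0$ in $\fg$ is the centralizer of $e_0$ in $\fl$. So every orbit in $S$ has dimension $\dim\co+2\dim\fu$. If $y\in S$ lies in $z+\overline{\co}+\fu$, then
\[
\dim\Ad(P)y\ \ge\ \dim\Ad(G)y-\dim G/P\ =\ \dim\co+\dim\fu.
\]
Thus $\Ad(P)y$ is open in the irreducible variety $z+\overline{\co}+\fu$. It meets the $P$-stable open subset $Y_z$, and so it is contained in $Y_z$.
\end{proof}

The flag variety is the disjoint union of the orbits $P\dot vB/B$ for $v\in{}^JW$. Let $X_{z,v}$ be the set of points $(y,gB)$ of $\cb_{Y_z}(H)$ with $gB\in P\dot vB/B$. The next lemma plays the role that \cite[Lemma 2.2]{LPS26} plays for Betti numbers.

\begin{lemma}\label{lem.pieces}
Let $v\in{}^JW$, and put $\fu_v=\fu\cap\Ad(\dot v)H$. For every $z\in\fz$,
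\begin{equation}\label{eq.product}
Y_z\cap\Ad(\dot v)H=z+(\co\cap H_v)+\fu_v
\end{equation}
and
\begin{equation}\label{eq.piecedim}
\dim X_{z,v}=\dim Y_z+\ell_H(v)+\dim\cb_J(e_0,H_v).
\end{equation}
\end{lemma}

\begin{proof}
The space $\Ad(\dot v)H$ is a sum of $\ft$ and root spaces. Its intersection with $\fl\oplus\fu$ is therefore $H_v\oplus\fu_v$. Since $z\in\ft\subseteq H_v$, we get \eqref{eq.product}.

The projection $X_{z,v}\to P\dot vB/B$ is $P$-equivariant, and its fiber over $\dot vB$ is the set in \eqref{eq.product}. We compute three dimensions. First,
\[
\dim P\dot vB/B=\dim\cb_J+\ell(v).
\]
Next, by Lemma~\ref{lem.Hv} we may form the $L$-variety of pairs $(e',b)$ with $e'\in\co$ and $b\in\cb_J(e',H_v)$. Projecting it to each factor gives
\[
\dim(\co\cap H_v)=\dim\co+\dim\cb_J(e_0,H_v)-\dim\cb_J.
\]
Finally, there are $\ell(v)$ positive roots $\beta$ with $v^{-1}(\beta)\in\Phi^-$. All of them are roots of $\fu$, and exactly $\ell_H(v)$ of them satisfy $v^{-1}(\beta)\in\Phi_H$. Hence
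\[
\dim\fu_v=\dim\fu-\ell(v)+\ell_H(v).
\]
The sum of these three equations is \eqref{eq.piecedim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $D$ be the right side of \eqref{eq.dim}. By Lemma~\ref{lem.pieces}, $\dim\cb_{Y_z}(H)=\dim Y_z+D$ for every $z\in\fz$.

Let $x\in S$. By Lemma~\ref{lem.Y}, we may assume that $\Ad(P)x$ is open in some $Y_z$. The part of $\cb_{Y_z}(H)$ over this orbit has dimension $\dim Y_z+\dim\cb(x,H)$. Therefore $\dim\cb(x,H)\le D$, with equality if $z\in\fz^\circ$. The set of $x\in\fg$ with $\dim\cb(x,H)\ge D$ is closed, since $G\times_BH\to\fg$ is proper. It contains $\Ad(G)(\fz^\circ+e_0)$, and hence all of $S$. This proves (1).

For (2), let $\gamma:C\to S$ be the given morphism. It suffices to show that every point $(t_0,b_0)$ of $\cb_C(H)$ is a limit, in the classical topology, of points $(t,b)$ with $t\ne t_0$. In doing so we may shrink $C$ around $t_0$, replace it by a finite cover, and conjugate $\gamma$ by a morphism $C\to G$. By Lemma~\ref{lem.Y}(2), $\gamma$ lifts to $G\times_P\overline Y$ after passing to a finite cover by a smooth curve. As $G\to G/P$ has local sections, we may assume that $\gamma(C)\subseteq S\cap\overline Y$. By Lemma~\ref{lem.Y}(3), there is then a morphism $z:C\to\fz$ such that the $P$-orbit of $\gamma(t)$ is open in $Y_{z(t)}$ for all $t$.

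Write $b_0=p_0\dot vB$ with $p_0\in P$ and $v\in{}^JW$. Then $y_0=\Ad(p_0^{-1})\gamma(t_0)$ lies in $Y_{z(t_0)}\cap\Ad(\dot v)H$. Define
\[
\gamma'(t)=\Ad(p_0)\bigl(y_0+z(t)-z(t_0)\bigr)\in Y_{z(t)}.
\]
We have $\gamma'(t_0)=\gamma(t_0)$. By \eqref{eq.product}, the flag $b_0$ lies in $\cb(\gamma'(t),H)$ for every $t$.

It remains to compare $\gamma$ with $\gamma'$. The variety
\[
\mathcal Y=\{(t,y):t\in C,\ y\in Y_{z(t)}\}\cong C\times\co\times\fu
\]
is smooth over $C$. The map $P\times C\to\mathcal Y$ given by $(p,t)\mapsto(t,\Ad(p)\gamma(t))$ is a map over $C$, and on each fiber it is an orbit map with open image. So it is a submersion. By the implicit function theorem, there is a holomorphic map $t\mapsto p(t)\in P$, defined near $t_0$, with $p(t_0)=1$ and $\Ad(p(t))\gamma(t)=\gamma'(t)$. Now $p(t)^{-1}b_0$ lies in $\cb(\gamma(t),H)$, and it tends to $b_0$ as $t\to t_0$.
\end{proof}

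\begin{proof}[Proof of Corollary~\ref{cor.degen}]
By (S2), there is a smooth connected curve $C$ mapping to the sheet, with one point $t_0$ sent to $e$ and all other points sent into $\Ad(G)(\C^*x)$. The fibers of $\cb_C(H)$ away from $t_0$ are translates of $\cb(x,H)$. The family $\cb_C(H)_{\red}$ is flat by Theorem~\ref{thm.main}, and its general fiber is reduced because we are in characteristic zero.

An irreducible component of $\cb(e,H)$ is a component of the fiber $X_{t_0}$ of some irreducible component $X$ of $\cb_C(H)$. Since $X$ dominates $C$, all its fibers have pure dimension $\dim X-1$. For general $t$, no component of $X_t$ lies in another irreducible component of $\cb_C(H)$. So the components of $X_t$ are components of a translate of $\cb(x,H)$.
\end{proof}

\begin{example}
Let $\fg=\mathfrak{so}_7$ and $J=\{\varepsilon_1-\varepsilon_2,\varepsilon_2-\varepsilon_3\}$, and take $e_0=0$. The nilpotent orbit in the corresponding sheet has Jordan type $(3,2,2)$. Define $H$ by
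\[
-\Phi_H^-=\{\varepsilon_1-\varepsilon_2,\ \varepsilon_2-\varepsilon_3,\ \varepsilon_3,\ \varepsilon_1-\varepsilon_3,\ \varepsilon_2\}.
\]
The values of $\ell_H$ on the eight elements of ${}^JW$ are $0,1,2,2,2,2,2,3$, as computed in \cite[\S3]{LPS26}. Hence $\dim\cb(x,H)=3+3=6$ throughout this sheet. For regular $x$ the dimension is $5$.
\end{example}

\section{Proof and discussion of Theorem~\ref{thm.typeA}}\label{sec.flat}

Part (1) of Theorem~\ref{thm.typeA} is a special case of Theorem~\ref{thm.main}(2). To prove part (2), we show that the module attached to a certain interpolation problem is a direct summand of the coordinate ring of a chart in a family of semisimple Hessenberg schemes. This module fails to be flat at a special choice of eigenvalues. From now on $G=GL_n(\C)$ and $B$ is the upper triangular subgroup, except in Remark~\ref{rem.sp4}.

\subsection{Local equations}
We use a block version of the patches of \cite{IY12,IP19}. Divide the standard basis of $\C^n$ into consecutive blocks, which span the \emph{layers} $V_1,\dots,V_m$. Put $V_{m+1}=0$, and let $h$ be the Hessenberg function of the space
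\[
H=\{x\in\gl_n: xV_k\subseteq V_1\oplus\dots\oplus V_{k+1}\text{ for all }k\}.
\]
This space is stable under the group $Q$ of block upper triangular matrices.

Let $s$ be a diagonal matrix, with restriction $s_k$ to $V_k$. Assume that \emph{each eigenvalue of $s$ occurs in at most two layers}. Write $\iota_c$ and $\pi_c$ for the inclusion of, and the projection onto, the $c$-eigenspace of a layer. Consider tuples $(Y_1,\dots,Y_{m-1})$ with $Y_k\in\Hom(V_k,V_{k+1})$. For each eigenvalue $c$ that occurs in two layers $V_j$ and $V_i$, with $j<i$, put
\begin{equation}\label{eq.Ec}
E_c=\pi_c\,Y_{i-1}(c-s_{i-1})^{-1}Y_{i-2}\cdots Y_{j+1}(c-s_{j+1})^{-1}Y_j\,\iota_c .
\end{equation}
Let $Z_s$ be the closed subscheme of the space of tuples defined by the entries of all the matrices $E_c$.

\begin{lemma}\label{lem.patch}
The scheme $\cb(s,h)$ has an open subscheme isomorphic to $Z_s\times\A^a\times Q/B$, for some $a\ge0$. The same holds for families over a variety $C$, if the eigenvalues are regular functions on $C$ and distinct eigenvalues remain distinct at every point.
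\end{lemma}

\begin{proof}
Let $U^-$ be the group of block lower unitriangular matrices. The map $(u,qB)\mapsto uqB$ is an open immersion of $U^-\times Q/B$ into $\cb$. Since $H$ is $Q$-stable, the equations of $\cb(s,h)$ on this open set say that $u^{-1}su\in H$. The matrix $u^{-1}su-s$ is strictly block lower triangular. It lies in $H$ exactly when its only nonzero blocks are maps $Y_k:V_k\to V_{k+1}$. Adjoining the $Y_k$ as coordinates, we obtain the equations $su=u(s+\sum_kY_k)$.

Let $u_{ij}:V_j\to V_i$ be the blocks of $u$, so that $u_{ii}=1$. The equations become
\begin{equation}\label{eq.rec}
\pi_cu_{ij}\,(c-s_j)=\pi_cu_{i,j+1}Y_j
\end{equation}
for all $j<i$ and all eigenvalues $c$ of $s_i$. Fix $i$ and $c$, and solve \eqref{eq.rec} for $j=i-1,i-2,\dots,1$ in turn. If $c$ is not an eigenvalue of $s_j$, then \eqref{eq.rec} determines $\pi_cu_{ij}$.

There is at most one $j<i$ for which $c$ is an eigenvalue of $s_j$. For this $j$, equation \eqref{eq.rec} determines $\pi_cu_{ij}\iota_{c'}$ for each $c'\ne c$, leaves $\pi_cu_{ij}\iota_c$ free, and imposes $\pi_cu_{i,j+1}Y_j\iota_c=0$. The preceding steps give
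\[
\pi_cu_{i,j+1}=\pi_cY_{i-1}(c-s_{i-1})^{-1}\cdots Y_{j+1}(c-s_{j+1})^{-1},
\]
so the imposed equation is $E_c=0$. The free blocks form the factor $\A^a$. We have divided only by differences of distinct eigenvalues, so the argument also applies over $C$.
\end{proof}

The factor $\A^a$ moves the flag under the centralizer of $s$, which is a Levi subgroup. The equations $E_c=0$ take values in the Lie algebra of that subgroup.

\subsection{An interpolation problem on the cube}
Set
\[
r=9,\qquad N=2^r=512,\qquad d=r-2=7.
\]
Let $\cp$ be the space of polynomials $F(w,c)$ of total degree at most $d$ in $w=(w_1,\dots,w_r)$ and of degree at most $1$ in $c$. Let $X=(\A^r\times\A^1)^N$ be the space of $N$-tuples of points $(w^{(i)},c_i)$. Define a coherent sheaf on $X$ by
\[
\cq=\operatorname{coker}\bigl(\cp\otimes\co_X\longrightarrow\co_X^N\bigr),\qquad F\longmapsto\bigl(F(w^{(i)},c_i)\bigr)_{i}.
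\]
Its support consists of the tuples that impose dependent conditions on $\cp$.

\begin{prop}\label{prop.cube}
There is a point $\xi\in X$, whose coordinates $c_1,\dots,c_N$ are distinct integers, at which $\cq$ is not flat over the space $\A^N$ of the coordinates $c_i$.
\end{prop}

We take the $w^{(i)}$ to be the vertices of a cube. Their dependence is an instance of the Cayley--Bacharach theorem (see \cite{EGH96}). The proof is a parameter count in the spirit of Iarrobino \cite{Ia72}: the dependent tuples near $\xi$ are too few to allow the $c_i$ to move freely.

Let $\cf$ be the algebra of functions on $\{\pm1\}^r$. The monomials $\sigma^I=\prod_{k\in I}\sigma_k$, for $I\subseteq[r]$, form a basis. Let $\cf_j$ be the span of those with $|I|\le j$. This is the space of restrictions of polynomials of degree at most $j$. Define a bilinear form on $\cf$ by
\[
\langle u,u'\rangle=\sum_{\sigma\in\{\pm1\}^r}\sigma_1\cdots\sigma_r\,u(\sigma)u'(\sigma).
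\]
Two monomials pair nontrivially exactly when their index sets are complementary. Hence
\begin{equation}\label{eq.perp}
\cf_j^\perp=\cf_{r-1-j}.
\end{equation}
The linear form $\mu(w)=\sum_k2^kw_k$ takes distinct integer values on the cube. The following is a standard property of the Boolean lattice.

\begin{lemma}\label{lem.lef}
Suppose $2j<r$. If $u$ and $\mu u$ both lie in $\cf_j$, then $u\in\cf_{j-1}$.
\end{lemma}

\begin{proof}
Put $f_I=\prod_{k\in I}2^k\sigma_k$. Multiplication by $\mu$ induces the map $\cf_j/\cf_{j-1}\to\cf_{j+1}/\cf_j$ given by $R(f_I)=\sum_{k\notin I}f_{I\cup\{k\}}$. Declare the $f_I$ to be orthonormal. Then $R^*R-RR^*$ acts on the span of the $f_I$ with $|I|=j$ by the positive scalar $r-2j$. So $R$ is injective there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.cube}]
Index the $N$ points by $\sigma\in\{\pm1\}^r$, and let $\xi$ be the tuple with $(w^{(\sigma)},c_\sigma)=(\sigma,\mu(\sigma))$. At $\xi$, the image of $\cp$ in $\C^N=\cf$ is $\cf_{r-2}+\mu\cf_{r-2}$. By \eqref{eq.perp}, its orthogonal complement is $\{u\in\cf_1:\mu u\in\cf_1\}$. By Lemma~\ref{lem.lef}, this is the line of constant functions.

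So the fiber of $\cq$ at $\xi$ has dimension one, and $\cq_\xi\cong\co_{X,\xi}/\fa$ for a proper ideal $\fa$. The quotient map $\co_{X,\xi}^N\to\co_{X,\xi}/\fa$ is given by germs $\lambda_\sigma$. After scaling, we may assume that $\lambda_\sigma(\xi)=\sigma_1\cdots\sigma_r$. For every $F\in\cp$ we have
\begin{equation}\label{eq.ina}
\sum_\sigma\lambda_\sigma\,F(w^{(\sigma)},c_\sigma)\in\fa.
\end{equation}

A tangent vector to $X$ at $\xi$ is a tuple $(\dot w_1,\dots,\dot w_r,\dot c)$ of elements of $\cf$. Suppose that it is tangent to $\Spec(\co_{X,\xi}/\fa)$. If $F\in\cp$ vanishes at all the points $(\sigma,\mu(\sigma))$, then differentiating \eqref{eq.ina} gives
\begin{equation}\label{eq.tangent}
\sum_k\langle\partial_{w_k}F,\dot w_k\rangle+\langle\partial_cF,\dot c\rangle=0,
\end{equation}
where the derivatives are evaluated at those points. We use two kinds of $F$.

First take $F=(w_k^2-1)F_0(w)$ and $F=c\,(w_k^2-1)F_0(w)$, with $\deg F_0\le r-4$. By \eqref{eq.tangent}, both $\sigma_k\dot w_k$ and $\mu\sigma_k\dot w_k$ lie in $\cf_{r-4}^\perp=\cf_3$. Lemma~\ref{lem.lef} now gives
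\[
\sigma_k\dot w_k\in\cf_2\qquad(1\le k\le r).
\]
Next take $F=(c-\mu(w))F_0(w)$, with $\deg F_0\le r-3$. We obtain
\[
\dot c-\sum_k2^k\dot w_k\in\cf_{r-3}^\perp=\cf_2.
\]
Since $\dim\cf_2=1+9+36=46$, the tangent space of $\co_{X,\xi}/\fa$ has dimension at most $(r+1)\cdot46=460$. Hence $\dim(\co_{X,\xi}/\fa)\le460$.

If $\cq_\xi$ were flat over $\A^N$, the going-down theorem would give $\dim(\co_{X,\xi}/\fa)\ge N=512$. So it is not flat.
\end{proof}

\subsection{The counterexample}
Fix distinct non-integer complex numbers $a_2,a_3,a_5,b_1,\dots,b_{N-2}$. Let $C\subseteq\A^N$ be the open set on which $c_1,\dots,c_N$ are distinct from each other and from these numbers. Take the following six layers.
\[
\begin{array}{c|c|l}
k&V_k&s_k\\ \hline
1&(\C^r)^{\oplus N}&\text{the scalar $c_i$ on the $i$th summand}\\
2&\C^{r+1}&\text{the scalar }a_2\\
3&\C&a_3\\
4&\C^{N-2}&\diag(b_1,\dots,b_{N-2})\\
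5&\C&a_5\\
6&\C^N&\diag(c_1,\dots,c_N)
\end{array}
\]
Their dimensions add up to $4608+10+1+510+1+512=5642$. We obtain a Hessenberg function $h$ and a family of diagonal matrices over $C$, all with the same centralizer. The only eigenvalues that occur in two layers are the $c_i$.

\begin{prop}\label{prop.notflat}
The family $\cb_C(h)\to C$ is not flat.
\end{prop}

\begin{proof}
We first simplify the equations of Lemma~\ref{lem.patch}. Write $Y_1=(y_1|\cdots|y_N)$, where each $y_i$ is an $(r+1)\times r$ matrix, and write $Y_2=\phi=(\phi_0,\dots,\phi_r)$. Denote the entries of $Y_3$, $Y_4$, and $Y_5$ by $\alpha_j$, $\beta_j$, and $\eta_i$. Then \eqref{eq.Ec} reads
\[
E_{c_i}=\frac{\eta_i}{(c_i-a_2)(c_i-a_3)(c_i-a_5)}\Bigl(\sum_{j=1}^{N-2}\frac{\alpha_j\beta_j}{c_i-b_j}\Bigr)\,\phi\,y_i .
\]
Pass to the open set on which all $\beta_j$ and $\eta_i$ are invertible, and on which the last $r$ rows of each $y_i$ form an invertible matrix $g_i$. There we may use $p_j=\alpha_j\beta_j$ as a coordinate in place of $\alpha_j$. We may also write
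\[
y_i=\begin{pmatrix}-w^{(i)}\\ 1_r\end{pmatrix}g_i
\]
for a unique row vector $w^{(i)}\in\A^r$. Let $A$ be the coordinate ring of $(\A^r)^N\times C\subseteq X$. Put $\rho_i=\sum_jp_j/(c_i-b_j)$ and
\[
\mathcal R=A[p_1,\dots,p_{N-2},\phi_0,\dots,\phi_r]\big/\bigl(\rho_i\,(\phi_k-w^{(i)}_k\phi_0):\ i\in[N],\ k\in[r]\bigr).
\]
We have shown that an open subscheme of $\cb_C(h)$ is the product of $\Spec\mathcal R$ with a nonempty smooth variety. So it suffices to prove that $\mathcal R$ is not flat over $C$.

The ring $\mathcal R$ is bigraded by the degrees in the $p_j$ and in the $\phi_k$. We compute its summand of bidegree $(1,d)$. Let $M$ be the free $A$-module on the $p_j$, and let $\Sigma$ be the $A$-module of forms of degree $d$ in $\phi$. Let $K_i\subseteq\Sigma$ be the kernel of the surjection $\Sigma\to A$ given by evaluation at $\phi=(1,w^{(i)})$. Then
\[
\mathcal R_{1,d}=(M\otimes_A\Sigma)\Big/\sum_i\rho_i\otimes K_i .
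\]

Consider the map $A^N\to M$ that sends the $i$th basis vector to $\rho_i$. Its maximal minors are Cauchy determinants, which are units in $A$. So it is surjective, and its kernel projects isomorphically onto any two coordinates. Define units
\[
\theta_i=\frac{\prod_j(c_i-b_j)}{\prod_{i'\ne i}(c_i-c_{i'})}\in A.
\]
By Lagrange interpolation, $\sum_if(c_i)/\prod_{i'\ne i}(c_i-c_{i'})=0$ for every polynomial $f$ of degree at most $N-2$. Hence the vectors $(\theta_i)_i$ and $(c_i\theta_i)_i$ lie in the kernel. Their $2\times2$ minors are units, so they form a basis of it.

It follows that $\mathcal R_{1,d}$ is the quotient of $\bigoplus_i\Sigma/K_i=A^N$ by the vectors
\[
\Bigl(\theta_i\bigl(F_0(1,w^{(i)})+c_iF_1(1,w^{(i)})\bigr)\Bigr)_i,\qquad F_0,F_1\in\Sigma.
\]
After rescaling the coordinates by the $\theta_i$, this is exactly the module of sections of $\cq$ over $\Spec A$. The point $\xi$ of Proposition~\ref{prop.cube} lies in $\Spec A$, since its $c_i$ are distinct integers. So the summand $\mathcal R_{1,d}$ is not flat over $C$, and neither is $\mathcal R$.
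\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.typeA}(2)]
A closed subscheme of projective space over an integral variety is flat if and only if the Hilbert polynomial of its fibers is constant \cite[Theorem III.9.9]{Ha77}. By generic flatness, it suffices to test this at closed points. Proposition~\ref{prop.notflat} therefore gives the required $s$ and $s'$ when $n=5642$.

For larger $n$, append one-dimensional layers carrying new distinct non-integer eigenvalues, and remove from $C$ the points at which some $c_i$ equals one of them. The equations $E_{c_i}$ do not change, so the same proof applies.
\end{proof}

\begin{rem}\label{rem.matrix}
The \emph{matrix Hessenberg scheme} of \cite{ITW20,GP26} is the scheme of $n\times n$ matrices $g$, with columns $v_1,\dots,v_n$, defined by the minors of size $h(i)+1$ of
\[
(xv_1,\dots,xv_i,v_1,\dots,v_{h(i)}),\qquad i\in[n].
\]
When $g$ is invertible, multiplying by $g^{-1}$ shows that these minors generate the same ideal as the entries of $g^{-1}xg$ in positions $(j,i)$ with $j>h(i)$. So the invertible locus of a family of matrix Hessenberg schemes is a $B$-torsor over the corresponding family of Hessenberg schemes. Flatness of the former implies flatness of the latter. Thus Theorem~\ref{thm.typeA} also refutes the conjecture in its matrix form.
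\end{rem}

\begin{rem}
By Theorem~\ref{thm.main} and \cite[Proposition III.9.7]{Ha77}, a family of Hessenberg schemes over a smooth curve in a sheet fails to be flat exactly when its total space has an embedded component contained in a fiber.
\end{rem}

\begin{rem}\label{rem.sp4}
Outside type $A$, flatness can fail for a simpler reason. In $\mathfrak{sp}_4$, the data $(\{\alpha\},0)$ for the two simple roots $\alpha$ give two sheets. Both contain the unique nilpotent orbit of dimension $6$. For semisimple $s$ in either sheet, $\cb(s,\fb)$ is a reduced union of four disjoint rational curves. Their classes are the positive coroots conjugate to $\alpha^\vee$, each taken twice. The sums of the heights of these coroots are $2(1+2)$ for one sheet and $2(1+3)$ for the other. So the two schemes have different degrees in the embedding given by the sum of the fundamental weights, and they cannot both degenerate flatly to the same nilpotent Hessenberg scheme.
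\end{rem}

\section{A conjecture of Insko and Precup}\label{sec.IP}

Insko and Precup \cite[\S5]{IP19} studied the patch ideals of semisimple Hessenberg schemes for $GL_n$, and conjectured that they are always radical. Equivalently, these schemes should be reduced. This is true when $s$ is regular \cite{DPS92}, when $s$ lies in the minimal sheet \cite{GP24}, and when $H$ has codimension one \cite{EPS22}. Lemma~\ref{lem.patch} leads to a small counterexample.

\begin{thm}\label{thm.nonreduced}
Let $a,b,c,c'$ be distinct complex numbers, and put
\[
s=\diag(a,b,c,c',b,c,a),\qquad h=(3,4,4,6,6,7,7).
\]
Then $\cb(s,h)$ is not reduced. Moreover, nonreduced semisimple Hessenberg schemes exist for $GL_n$ whenever $n\ge7$.
\end{thm}

\begin{proof}
The function $h$ comes from five layers of dimensions $1,2,1,2,1$. The eigenvalue $a$ occurs in $V_1$ and $V_5$, the eigenvalues $b$ and $c$ occur in $V_2$ and $V_4$, and $c'$ occurs only in $V_3$. So Lemma~\ref{lem.patch} applies. Write
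\[
Y_1=\begin{pmatrix}y_1\\y_2\end{pmatrix},\quad Y_2=(p_1\ \ p_2),\quad Y_3=\begin{pmatrix}q_1\\q_2\end{pmatrix},\quad Y_4=(y_1'\ \ y_2').
\]
Up to nonzero constant factors, \eqref{eq.Ec} gives $E_b=p_1q_1$, $E_c=p_2q_2$, and
\[
E_a=\Bigl(\frac{y_1'q_1}{a-b}+\frac{y_2'q_2}{a-c}\Bigr)\Bigl(\frac{p_1y_1}{a-b}+\frac{p_2y_2}{a-c}\Bigr).
\]
Hence the ideal of $Z_s$ is
\[
I=\bigl(p_1q_1,\ p_2q_2,\ y_1y_2'p_1q_2+y_2y_1'p_2q_1\bigr).
\]
Let $\nu=y_1y_2'p_1q_2$. Modulo $I$ we have $\nu^2=-\nu\,y_2y_1'p_2q_1$, which is divisible by $p_1q_1$. So $\nu^2\in I$.

If $\nu$ belonged to $I$, then setting $y_1=y_2=y_1'=y_2'=1$ would express $p_1q_2$ as a linear combination of $p_1q_1$, $p_2q_2$, and $p_1q_2+p_2q_1$. This is impossible. Thus $Z_s$ is not reduced, and by Lemma~\ref{lem.patch} neither is $\cb(s,h)$.

For $n>7$, append one-dimensional layers with new distinct eigenvalues. This multiplies $Z_s$ by an affine space.
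\end{proof}

\begin{example}
We describe the nonreduced structure on the open set of $Z_s$ where $y_1,y_2,y_1',y_2'$ are invertible. Put $P_k=y_kp_k$ and $Q_k=y_k'q_k$. Then $I$ is generated by
\[
P_1Q_1,\qquad P_1Q_2+P_2Q_1,\qquad P_2Q_2,
\]
which are the coefficients of $(P_1+P_2t)(Q_1+Q_2t)$. As is well known, they define two planes in $\A^4$ meeting at the origin, together with an embedded point there. The nilradical is spanned by $P_1Q_2$. So this open set is the product of a four-dimensional torus with two planes and an embedded point.
\end{example}

\end{document}
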